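\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sing}{Sing}
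\DeclareMathOperator{\Hom}{Hom}

\title{A SHORT PROOF OF AUROUX'S CONJECTURES ON FUNCTORS FOR VERY AFFINE HYPERSURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gammage and Jeffs proved Auroux's conjectures on the mirrors of four functors attached to the complement of a very affine hypersurface. We give a shorter proof. One sectorial decomposition shows that the wrapped Fukaya category of the complement is universal for a certain exact triangle of functors. An elementary argument with weights shows that coherent sheaves on the mirror have the same universal property. The proof needs no matrix factorization categories, derived schemes, descent for coherent sheaves, or computation of monodromy, and Kn\"orrer periodicity comes out as a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and Background}

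A mirror equivalence says little about geometry until one knows which functors it matches. The model statement of this kind concerns a smooth toric Fano variety $X$, its toric boundary $i:D\to X$, and the mirror Laurent polynomial $f$ on $M=(\CC^*)^n$. Put $H=f^{-1}(0)$. The results of \cite{Ku,GS,Zh,GPS3} give a commutative square whose rows are equivalences \cite[Example 7.25]{GPS3}:
\begin{equation}\label{eq:square}
\begin{tikzcd}
\cW(H)\ar{r}{\sim}\ar{d}[swap]{\cup} & \Coh(D)\ar{d}{i_*}\\
\cW(M,f)\ar{r}{\sim} & \Coh(X).
\end{tikzcd}
\end{equation}

Auroux \cite{Au} proposed that the complement $Y=M\setminus H$ is mirror to the toric boundary $Z$ of the canonical bundle $K_X$, and he predicted the mirrors of four functors relating $\cW(Y)$ to this square. Gammage and Jeffs \cite{GJ} proved these predictions by cutting $Y$ into sectors in two ways. The first decomposition is matched with the components of $Z$, using Sylvan's computation of the monodromy \cite{Sy} and descent for ind-coherent sheaves. The second is matched with a derived scheme, which is related to $Z$ by Koszul duality and two applications of Kn\"orrer periodicity. A mirror description of Viterbo restriction is also needed. We know of no other proof.

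The proof given here uses a single decomposition of $Y$. On the $B$-side it uses little beyond one periodic resolution.

\subsection{Statement of Results}

We grade $Y$ by the restriction of $\Omega=d\log x_1\wedge\dots\wedge d\log x_n$. The functors in question are the following; see Definitions \ref{def:functors} and \ref{def:rho}.
\begin{itemize}
\item $\alpha_\infty:\cW(M,f)\to\cW(Y)$ sends the ends of a Lagrangian to $f=\infty$.
\item $\alpha_0,\alpha_0':\cW(M,f)\to\cW(Y)$ send them to the deleted fiber. There are two versions because one can travel around the base in either direction.
\item $j:\cW(H)\to\cW(Y)$ takes the product with a ray from $f=0$ to $f=\infty$.
\item $\rho:\cW(Y)\to\cW(H)[z^{\pm1}]$ restricts to a punctured neighborhood of $H$. Here $|z|=2$, so the target is $\cW(H)$ with its grading reduced mod $2$.
\end{itemize}
We write $\cap$ for the left adjoint of $\cup$, which is mirror to $i^*$.

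\begin{theorem*}
The square \eqref{eq:square} induces an equivalence $\Phi:\cW(Y)\to\Coh(Z)$ with the following properties.
\begin{enumerate}
\item (Theorem \ref{thm:alpha0}) The functor $\alpha_0$ is mirror to $i_{X*}$, and $\alpha_0'$ to $i_{X*}(-\otimes\cK_X)$.
\item (Theorem \ref{thm:mirror}) The functor $\alpha_\infty$ is mirror to $\pi^*$.
\item (Theorem \ref{thm:rho}) The functor $\rho$ is mirror to the quotient $q:\Coh(Z)\to\Sing(Z)$, followed by Kn\"orrer periodicity $\Sing(Z)\simeq\Coh(D)[z^{\pm1}]$.
\item (Theorem \ref{thm:rho}) The equivalence lifts to $\cW^{\gr}(Y)\simeq\Coh_{\Gm}(Z)$, and the graded lift of $\rho$ is mirror to $q:\Coh_{\Gm}(Z)\to\Sing_{\Gm}(Z)\simeq\Coh(D)$.
\item (Theorem \ref{thm:mirror}) The functor $j$ is mirror to $j_{D*}p_D^*$.
\end{enumerate}
There is also an exact triangle $\alpha_0'\to\alpha_\infty\to j\cap\to\alpha_0'[1]$ (Corollary \ref{cor:triangle}).
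\end{theorem*}

\begin{remark}\label{rem:conventions}
This is the main theorem of \cite{GJ}, with one equivalence serving for all the items. The conventions compare as follows.
\begin{enumerate}
\item[(a)] In \cite{GJ}, item (1) is stated for a grading $\eta_\infty$, and items (2), (3), (5) for a grading $\eta_0$. These are $\Omega$ and $\Omega/f$ in some order. They are described there both as residues and by formulas, and the two descriptions are interchanged: the residue defining $\eta_\infty$ is $\pm\Omega$, while the formula given for $\eta_0$ is $\Omega$. Each of these items must be read with the grading $\Omega$, since (1) and (2) both fail for $\Omega/f$ on the pair of pants (\S\ref{sec:example}). The correct statements for $\Omega/f$ come from the graded equivalence in (4), by adding twice the weight to the degree on both sides.
\item[(b)] Item (1) of \cite{GJ} has an equivalence of its own, and the exact triangle there is the one for $\alpha_0'$. To make $\alpha_0'$ mirror to $i_{X*}$, use $\pi^*\cK_X^{-1}\otimes\Phi$.
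\item[(c)] Item (2) of \cite{GJ} has $\pi^*[1]$. To obtain this, use $\Phi[1]$ and shift the grading of the ray defining $j$ and $\rho$ to compensate.
\item[(d)] Items (3) and (4) of \cite{GJ} are the reductions mod $2$ of ours (Remark \ref{rem:mod2}).
\end{enumerate}
As in that theorem, the equivalence for $Y$ is glued from \eqref{eq:square}. We do not discuss the separate comparison, in \cite[\S3.5]{GJ}, with the result of applying \cite{GS} directly to $Y$.
\end{remark}

\subsection{Notation and Terminology}

Categories are $\CC$-linear, pretriangulated and split-closed. Functors are derived, $\Hom$ is a complex, and limits and colimits are homotopical. We write $\mathcal A[z]$ for $\mathcal A\otimes\Perf\CC[z]$, with $|z|=2$, and similarly $\mathcal A[z^{\pm1}]$.

\subsubsection{$A$-side Definitions}

The hypotheses are those of \cite{GJ}. We have $f=\sum_{\alpha\in A}c_\alpha T^{\nu(\alpha)}x^\alpha$, with $T>0$ small and $\nu(0)=0$. The convex function $\nu$ induces a unimodular triangulation of the convex hull of $A$. Its vertex set is $A$, the nonzero vertices lie on the boundary, and $0$ is a vertex of every maximal simplex. The simplices span the fan of $X$, which need not be complete. The Fano condition says that the heights $\nu(\alpha)=1$, for $\alpha\ne0$, induce the same triangulation. We use it only in Lemma \ref{lem:tailor}, which identifies our model of $(M,f)$ with the one for which \eqref{eq:square} was proved.

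A Lagrangian in $Y$ is graded for both $\Omega$ and $\Omega/f$ when it is graded for $\Omega$ and carries a real lift of $\arg f$. Chords between such Lagrangians have a winding number, or \emph{weight}, which the $A_\infty$ operations respect. We let $\cW^{\gr}(Y)$ be the category of these Lagrangians and morphisms of weight zero, and write $\tw1$ for the change of lift by one turn. This carries the same information as the graded category $\cW_{0,\infty}$ of \cite{GJ}.

We use three general results of Ganatra, Pardon and Shende.
\begin{enumerate}
\item[(W1)] Liouville sectors correspond to Liouville pairs \cite[Lemma 2.32]{GPS1}. Inclusions of sectors induce pushforward functors, and deformations induce equivalences compatible with them \cite[\S3]{GPS1}.
\item[(W2)] For Weinstein sectors, $\cW(S_1\times S_2)\simeq\cW(S_1)\otimes\cW(S_2)$, compatibly with inclusions \cite[Theorem 1.5, Corollary 1.18]{GPS2}.
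\item[(W3)] If two Weinstein sectors are glued along a hypersurface with Weinstein symplectic boundary $F$, then $\cW(S_1\cup S_2)$ is the pushout of $\cW(S_1)\leftarrow\cW(F)\to\cW(S_2)$ \cite[Theorem 1.28]{GPS2}.
\end{enumerate}

\subsubsection{$B$-side Definitions}

Let $L=\cO(D)=\cK_X^{-1}$, let $s$ be the section cutting out $D$, and let $y$ be the fiber coordinate on $K_X$. Then $Z=\{sy=0\}$ is the union of $X$ and $K_X|_D$. We have inclusions $i_X:X\to Z$ and $j_D:K_X|_D\to Z$, and projections $\pi:Z\to X$ and $p_D:K_X|_D\to D$. We abbreviate
\[
I=i_{X*},\qquad J=j_{D*}p_D^*,\qquad \Sing(Z)=\Coh(Z)/\Perf(Z).
\]
The group $\Gm$ scales the fibers, with $y$ of weight $1$. An equivariant sheaf has weight components $G_k\in\Coh(X)$, and we put $G\tw{l}_k=G_{k-l}$.

\subsection{Summary of Methods}

Cutting $Y$ once shows that $\cW(Y)$ is freely generated by the functors $\alpha_\infty$ and $j$, together with an exact triangle
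\[
j[1]\to\alpha_\infty\cup\to j .
\]
The functors $\pi^*$ and $J$ fit into a triangle of the same shape, and Theorem \ref{thm:universal} says that they freely generate $\Coh(Z)$. This gives $\Phi$ and items (2) and (5). Items (3) and (4) follow by taking the quotient by $\alpha_\infty$. Finally, $\alpha_0$ and $\alpha_0'$ are double adjoints of $\alpha_\infty$ inside a sector with two stops, so their mirrors are forced.

The gluing description of $Y$ was suggested by Sylvan \cite[Remark 1.5]{Au} and established in \cite{GJ}, which is also the source of the definition of $\alpha_0$ by exchanging two fibers. We construct the gluing afresh by Thurston's trick \cite{Th}, using a tropical estimate of the kind found in \cite{Ab} and a curve selection argument in the style of \cite{Mi}. The weight argument is modeled on Orlov's treatment of graded singularity categories \cite{Or2} and on the windows of \cite{HL,BFK}. The chain of adjoints is an instance of the periodic decompositions of \cite{HLS,BD}; for their relation to stops see \cite{Sy,GLO}. No result of \cite{GJ} is used in the proofs.

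\section{Graded Sheaves}\label{sec:B}

In this section $X$ may be any smooth quasi-projective variety and $D$ any effective divisor, with the total space of $L^{-1}$ in place of $K_X$.

\subsection{Three triangles}

For $E\in\Coh(X)$ and $F\in\Coh(D)$, the weight decompositions are
\[
\pi^*E=E\oplus\bigoplus_{k\ge1}i_*i^*E\otimes L^k,\qquad JF=\bigoplus_{k\ge0}i_*F\otimes L^k,\qquad IE=E.
\]
There are exact triangles of functors with values in $\Coh_{\Gm}(Z)$:
\begin{gather}
I(E\otimes L^{-1})\xrightarrow{\ s\ }\pi^*E\to Ji^*E,\label{eq:s}\\
J(i^*E\otimes L)\tw1\xrightarrow{\ y\ }\pi^*E\to IE,\label{eq:y}\\
JF\tw1[1]\to\pi^*i_*F\to JF.\label{eq:z}
\end{gather}
The first two come from the ideals of the components of $Z$. The third is the standard triangle $G\tw1[1]\to\iota^*\iota_*G\to G$ for the divisor $\iota:Z\to K_X$, applied to $G=JF$. Indeed $\iota_*JF$ is the pullback of $i_*F$ to $K_X$, by flat base change. Its connecting map $z:J\to J\tw1[2]$ is the Eisenbud operator \cite{Ei}, and its second map is adjoint to the identification $i_*F=(JF)_0$.

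\begin{lemma}\label{lem:homs}
The following hold in $\Coh_{\Gm}(Z)$.
\begin{enumerate}
\item[(a)] $\Hom(\pi^*E\tw k,G)=\Hom_X(E,G_k)$.
\item[(b)] $\Hom(JF\tw k,G)=0$ if $G_l=0$ for all $l\ge k$.
\item[(c)] The functor $J$ is fully faithful, and $\Hom(JF,\pi^*E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is adjunction. For the others, resolve $J\cO_D=\cO_Z/(s)$ by the periodic complex whose maps alternate between $s$ and $y$. For a vector bundle $V$ on $X$ this gives $\Hom(Ji^*V,G)=\Hom_X(V,C(G))$, where
\[
C(G)=\bigl[\,G_0\xrightarrow{s}G_0\otimes L\xrightarrow{y}G_1\xrightarrow{s}G_1\otimes L\xrightarrow{y}G_2\to\cdots\bigr].
\]
This complex vanishes if $G$ has only negative weights. If $G=JF$ for a sheaf $F$, then every $s$ is zero and every $y$ is invertible, so $C(G)\simeq i_*F$. If $G=\pi^*E$ for a vector bundle $E$, the first three terms form a short exact sequence and the later ones cancel in pairs, so $C(G)\simeq0$.

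This proves (b) and (c) when the first argument is $Ji^*V$. Every object of $\Coh(D)$ has a left resolution by sheaves $i^*V$, and a given Ext group sees only finitely many of its terms. The general case follows.
\end{proof}

\subsection{The universal property}

Let $\cP$ be the pushout of
\[
\Coh(X)\xleftarrow{\ i_*\ }\Coh(D)\xrightarrow{\ \mathrm{fib}(z)\ }\Coh(D)[z].
\]
The algebra $\CC[z]$ is free. Hence $\cP$ is the universal category with functors $a$ from $\Coh(X)$ and $b$ from $\Coh(D)$, and an exact triangle $b[1]\to ai_*\to b$, whose connecting map is $z$.

We need two variants. Let $\cP^{\gr}$ be universal for functors $a_k,b_k$ and exact triangles
\[
b_{k+1}[1]\to a_ki_*\to b_k\qquad(k\in\ZZ).
\]
Let $\cT$ be universal for $a_0,b_0,b_1$ and the triangle with $k=0$ alone. It is the pushout as above, with $\CC[z]$ replaced by the path algebra of the $A_2$ quiver. The assignments $a_k=\pi^*\tw k$ and $b_k=J\tw k$, with the triangle \eqref{eq:z}, define functors $\Psi$ from these categories to sheaves on $Z$.

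\begin{theorem}\label{thm:universal}
The functors $\cP\to\Coh(Z)$ and $\cP^{\gr}\to\Coh_{\Gm}(Z)$ are equivalences, and $\cT\to\Coh_{\Gm}(Z)$ is fully faithful.
\end{theorem}

\begin{proof}
We break the proof into four steps.

\emph{Step 1: modules.} By the universal property, a right $\cP^{\gr}$-module $m$ consists of $\Coh(X)$-modules $\sA_k$, $\Coh(D)$-modules $\sB_k$, and exact triangles
\[
m_k:\quad \sB_k\to\sA_k\circ i_*\to\sB_{k+1}[-1].
\]
Each $m_k$ is a $\cT$-module. Given a second module $m'$, put $h_k=\Hom_{\cT}(m_k,m_k')$. Then $\Hom(m,m')$ is the limit of
\begin{equation}\label{eq:zigzag}
\cdots\to\Hom(\sB_k,\sB_k')\leftarrow h_k\to\Hom(\sB_{k+1},\sB_{k+1}')\leftarrow h_{k+1}\to\cdots.
\end{equation}
A triangle is determined by either of its two maps, so
\begin{align*}
h_k&=\Hom(\sB_k,\sB_k')\times_{\Hom(\sB_k,\,\sA_k'\circ i_*)}\Hom(\sA_k,\sA_k')\\
&=\Hom(\sA_k,\sA_k')\times_{\Hom(\sA_k\circ i_*,\,\sB_{k+1}'[-1])}\Hom(\sB_{k+1},\sB_{k+1}').
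\end{align*}
If $\sA_k=0$, the second formula shows that the right arrow out of $h_k$ is invertible. Call $m_k$ \emph{free on $F$} if $\sB_k=\Hom(-,F)$, $\sA_k=\Hom(-,i_*F)$, and the first map of the triangle is given by $i_*$. In that case the first formula and Yoneda's lemma show that the left arrow out of $h_k$ is invertible.

\emph{Step 2: graded full faithfulness.} Let $c$ be $a_0E$ or $b_0F$. Put $G=\Psi c$ and $m=\Hom(\Psi(-),G)$. By Lemma \ref{lem:homs}(a), $\sA_k$ is represented by $G_k$, so it vanishes for $k<0$.

For $k>0$, the part $G_{\ge k}$ of weights at least $k$ is $JF_k\tw k$, where $F_k$ is $i^*E\otimes L^k$ or $F\otimes L^k$. By (a) and (b), replacing $G$ with $G_{\ge k}$ does not change $m_k$. By (c), $m_k$ is therefore free on $F_k$.

Step 1 now shows that the limit of \eqref{eq:zigzag} is $h_0$. If $c=b_0F$, then $m_0$ is free on $F$, so $h_0=\sB_0'(F)$. If $c=a_0E$, then $\sB_0=0$ by (c), so $h_0=\sA_0'(E)$. In both cases, evaluation at the identity of $G$ gives
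\[
\Hom(m,m')\simeq m'(c)\qquad\text{for every }m'.
\]
Thus $\Hom(-,c)\to m$ is an isomorphism. These objects $c$ and their translates in $k$ generate $\cP^{\gr}$, so $\Psi$ is fully faithful on it. The computation of $h_0$ alone proves the same for $\cT$.

\emph{Step 3: forgetting weights.} A $\cP$-module $m'$ is a single triangle $\sB'\to\sA'\circ i_*\to\sB'[-1]$. Ungraded Hom complexes on $Z$ are the direct sums of their weight components, so the $\cP$-module $\Hom_Z(\Psi(-),G)$ is $\bigoplus_km_k$. Maps from it to $m'$ are computed by \eqref{eq:zigzag} with every $m_k'$ equal to $m'$. Step 2 applies unchanged.

\emph{Step 4: generation.} Let $G$ be a coherent sheaf on $Z$. The subsheaf $sG$ is killed by $y$. It therefore has the form $IE$, and lies in the image by \eqref{eq:y}. So we may assume that $G$ lives on the line bundle $K_X|_D$. The standard resolution
\[
0\to J(p_{D*}G\otimes L)\to J(p_{D*}G)\to G\to0
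\]
is a filtered colimit of exact sequences $0\to J(F\otimes L)\to JF'\to G'\to0$, with $F,F'\subset p_{D*}G$ coherent. Since $G$ is finitely presented, it is a retract of one of the $G'$. The same argument works with gradings.
\end{proof}

\subsection{Quotients and adjoints}

\begin{corollary}[Kn\"orrer periodicity, cf.\ \cite{Or1}]\label{cor:knorrer}
The functor $qJ$, with the operator $z$, induces equivalences $\Coh(D)[z^{\pm1}]\to\Sing(Z)$ and $\Coh(D)\to\Sing_{\Gm}(Z)$.
\end{corollary}

\begin{proof}
Since $\pi$ is affine, $\pi^*\Coh(X)$ split-generates $\Perf(Z)$. Killing $a$ in $\cP$ leaves the universal category with a functor $b$ and an isomorphism $z:b\to b[2]$. Killing all $a_k$ in $\cP^{\gr}$ leaves functors $b_k\simeq b_{k+1}[2]$, which amount to $b_0$ alone.
\end{proof}

In the same way, killing $b_0$ or $b_1$ in $\cT$ leaves only $a_0$. So there are quotient functors $Q_0,Q_1:\cT\to\Coh(X)$, characterized by $Q_kb_k=0$ and $Q_ka_0=\mathrm{id}$. We regard $\cT$ as a subcategory of $\Coh_{\Gm}(Z)$.

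\begin{corollary}\label{cor:adjoints}
There is a chain of adjunctions
\[
I(-\otimes L^{-1})\ \dashv\ Q_0\ \dashv\ \pi^*\ \dashv\ Q_1\ \dashv\ I .
\]
\end{corollary}

\begin{proof}
By \eqref{eq:s} and \eqref{eq:y}, the outer functors take values in $\cT$ and are sections of $Q_0$ and $Q_1$ respectively. A section of a quotient functor is a left adjoint if it has no maps to the kernel, and a right adjoint if it has no maps from the kernel. So we need four vanishings:
\[
\Hom(I,J)=\Hom(J,\pi^*)=\Hom(\pi^*,J\tw1)=\Hom(J\tw1,I)=0.
\]
The last three are parts (c), (a) and (b) of Lemma \ref{lem:homs}. The first follows from \eqref{eq:s}, because by (a) and (c) the map $\Hom(Ji^*E,JF)\to\Hom(\pi^*E,JF)$ is the adjunction isomorphism $\Hom(i^*E,F)=\Hom(E,i_*F)$.
\end{proof}

\section{Gluing Diagrams}

\subsection{Liouville domains for Laurent polynomials}

Write $f=c_0(1-W)$ and $W=\sum_{\alpha\ne0}m_\alpha$, where the $m_\alpha$ are monomials, and put $\mu=\max|m_\alpha|$. Let $u_i=\log|x_i|$, $\phi=|u|^2/2$ and $\lambda=-d^c\phi$. The metric is flat in logarithmic coordinates, and the Liouville field is $\xi=\sum u_i\partial_{u_i}$.

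\begin{lemma}\label{lem:estimate}
On $\{|W|\ge1/2\}$ we have $|dW|\ge c\mu$, with $c>0$ independent of small $T$. For fixed $T$ we have $dW(\xi)=W\log\mu+O(\mu)$.
\end{lemma}

\begin{proof}
On this set $\mu$ is bounded below. Suppose $A'\subset A\setminus\{0\}$ lies in no simplex. Strict convexity of $\nu$ at the barycenter of $A'$ shows that the geometric mean of the $|m_\alpha|$ over $A'$ is $O(T^{\delta}\mu)$, for some $\delta>0$. Hence, for small $T$, the exponents with $|m_\alpha|\ge T^{\delta/2}\mu$ lie in one simplex, and so are linearly independent. As $dW=\sum m_\alpha\,\alpha\cdot d\log x$, the first claim follows.

For the second, $dW(\xi)=\sum\langle\alpha,u\rangle m_\alpha$. Now use $\langle\alpha,u\rangle=\log|m_\alpha|+O(1)$ and $|m_\alpha|\log(\mu/|m_\alpha|)\le\mu$.
\end{proof}

Split $\xi=\xi^v+\xi^h$ into parts tangent and normal to the fibers of $W$. Then $\xi^v$ is the Liouville field of the fiber, and $|\xi^h|=|dW(\xi)|/|dW|$. Since $|W|=O(\mu)$, the lemma gives a constant $K$ such that
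\begin{equation}\label{eq:bounds}
|dW(\xi)|\le K|dW|^2\ \text{ if }|W|\ge\tfrac12,\qquad |\xi^h|\le K\ \text{ if }\tfrac12\le|W|\le2.
\end{equation}
Fix $R>K^2$. Since $d\phi(\xi^v)=2\phi-|\xi^h|^2$, the sets $H_w=W^{-1}(w)\cap\{\phi\le R\}$, for $1/2\le|w|\le2$, form a smooth bundle of Stein domains whose completions are the fibers.

Trivialize this bundle over a small disk $|w-1|<4\epsilon$, with projection $\mathrm{pr}$ to $H_1$. Take a cutoff function $\chi$ supported in that disk and equal to $1$ on $|w-1|\le3\epsilon$. Put
\[
\lambda_\tau=\lambda+\tau\chi(W)\,(\mathrm{pr}^*\lambda-\lambda),\qquad 0\le\tau\le1.
\]
For small $\epsilon$, each $\lambda_\tau$ is $C^1$-close to $\lambda$ on every $H_w$, so it makes $H_w$ a Liouville domain.

Let $B$ be either $\Delta=\{|w|\le1+2\epsilon\}$ or $\Delta^\circ=\Delta\setminus\{|w-1|<\epsilon\}$. Put $M_B=W^{-1}(B)\cap\{\phi\le R\}$.

\begin{definition}
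Fix a small $\eta>0$. A $1$-form $\beta$ on $B$ is \emph{adapted} if it vanishes on $|w|\le1/2$, has $d\beta>0$ elsewhere, and its Liouville field $v$ points outward along $\partial B$ and satisfies $|v|\le\eta$.
\end{definition}

The bound on $v$ is easy to arrange. Suppose $\beta$ satisfies the other conditions, $v$ extends continuously by zero, and $h$ is a function with $dh(v)>0$ wherever $v\neq0$. The Liouville field of $e^{\Lambda h}\beta$ is $v/(1+\Lambda\,dh(v))$. It tends to zero uniformly as $\Lambda\to\infty$, by Dini's theorem. We call this operation \emph{slowing down} $\beta$.

\begin{lemma}\label{lem:thurston}
If $\eta$ is small, $\beta$ is adapted and $C$ is large, then $\lambda_\tau+CW^*\beta$ makes $M_B$ a Liouville domain with corners. Its deformation class does not depend on $\beta$, $C$ or $\tau$.
\end{lemma}

\begin{proof}
Let $\xi^v_\tau$ be the fiberwise Liouville field of $\lambda_\tau$, and $\tilde v$ the lift of $v$ that is $d\lambda_\tau$-orthogonal to the fibers. By compactness we can choose $\eta$ so that $\xi^v_\tau+\tilde v$ points outward along $\{\phi=R\}$ whenever $|v|\le\eta$.

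Over $|w|\ge3/4$ the form $d\beta$ is bounded below. There $d\lambda_\tau+CW^*d\beta$ is symplectic for large $C$, and the Liouville field converges to $\xi_\tau^v+\tilde v$ as $C\to\infty$. So it points outward along both faces.

Where $\tau\chi=0$ the form is K\"ahler for every $C\ge0$. Let $b$ be the density of $d\beta$. Splitting the tangent space along the fibers shows that the Liouville field is exactly
\begin{equation}\label{eq:field}
t\,\xi+(1-t)(\xi^v+\tilde v),\qquad t=(1+Cb\,|dW|^2)^{-1}.
\end{equation}
Over $|w|\le1/2$ it is $\xi$. It therefore points outward along the rest of $\{\phi=R\}$.

Finally, the adapted forms are a convex set, and $C$ can be chosen uniformly on compact families.
\end{proof}

We round corners without comment. The fibers $H_w$ with $w\in\partial\Delta$ form a loop of disjoint Liouville hypersurfaces in $\partial M_\Delta$, which we call \emph{pages}. The sector $(M,f)$ is the one associated with $M_\Delta$ and one page.

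\subsection{Compatibility of Liouville structures}

\begin{lemma}\label{lem:stein}
The domains $M_\Delta$ and $M_{\Delta^\circ}$ are deformation equivalent to Stein domains for $M$ and $Y$, with their standard potentials $\phi$ and $\phi+\frac12(\log|f|)^2$.
\end{lemma}

\begin{proof}
We treat $Y$. For $M$, omit the second term of $g_0$ below. Let $\theta(t)=t^2e^{-1/t}$ for $t>0$ and $\theta(t)=0$ otherwise, and put
\[
g_0=\theta\bigl(|w|^2-\tfrac14\bigr)+C_0\,\theta\Bigl(\log\frac{2\epsilon}{|w-1|}\Bigr),\qquad g=e^{\Lambda g_0}.
\]
These functions are subharmonic on $\CC\setminus\{1\}$. For large $C_0$, the gradient of $g_0$ points outward along $\partial B$ and is bounded below outside $B$. The form $\beta=-d^cg$ is a slowing down of $-d^cg_0$, up to a constant, so it is adapted for large $\Lambda$. Then $\lambda+CW^*\beta=-d^c\psi$, where $\psi=\phi+Cg(W)$ is exhausting and strictly plurisubharmonic on $Y$.

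At a critical point of $\psi$ with $|W|\le1/2$ we have $\xi=0$. At any other we have $\xi^v=0$ and $|dW(\xi)|=C|dW|^2|\nabla g|$. For large $C$, the first bound in \eqref{eq:bounds} forces $W\in B$, and the second then forces $\phi<R$. So $M_B$ contains every critical point, and the Liouville flow carries its boundary to any high level set of $\psi$.

It remains to compare $\psi$ with the standard potential $\psi'$. Both are definable in the o-minimal structure $\mathbb R_{\exp}$ \cite{Wi}. Suppose the critical points of $(1-t)\psi+t\psi'$, for $0\le t\le1$, left every compact set. Curve selection would give a definable curve of such points going to infinity. Along it $\psi$ and $\psi'$ tend to $+\infty$, so by the monotonicity theorem both eventually have positive derivative \cite{vdD}. This contradicts $(1-t)d\psi+t\,d\psi'=0$. Hence high sublevel sets of these functions form a family of Stein domains.
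\end{proof}

The square \eqref{eq:square} is proved for a tropical model of the pair, which we recall from \cite{GS,Zh}. Put $\ell=\log(1/T)$. The potential $\phi'$ is convex and homogeneous of degree $2$ in $u$, apart from a smoothing at the origin, so its Liouville field is again $\xi$. The function $W$ is \emph{tailored}, by cutting off monomials that are $O(e^{-\sqrt\ell})$ relative to the largest term of $f$. The stop is a Liouville subdomain of the tailored hypersurface containing its skeleton. That skeleton lies over the boundary of the chamber of the constant term, where $\mu=O(1)$.

\begin{lemma}\label{lem:tailor}
The pair consisting of $M_\Delta$ and a page is deformation equivalent to this model.
\end{lemma}

\begin{proof}
Take $\tau=0$ and let $\Delta$ have radius $1$. Lemmas \ref{lem:estimate} and \ref{lem:thurston} hold in families of coefficients, and along the linear path from $\phi$ to $\phi'$. So we may use $\phi'$ and, as $X$ is Fano, assume that $m_\alpha=Tx^\alpha$.

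Put $N=\sum|m_\alpha|^2$. Now $\langle\alpha,u\rangle=\ell+\log|m_\alpha|$, so with constants independent of $T$,
\[
dW(\xi)=(\ell+\log\mu)W+O(\mu),\qquad dN(\xi)=2\bigl(\ell+\log\mu+O(1)\bigr)N,\qquad |dN|=O(N).
\]
Over $1/2\le|w|\le1$ this gives $|\xi^h|=O((\ell+\log\mu)/\mu)+O(1)$. Choose $N_0$ large and then $T$ small. On $\{N\ge N_0\}$, both $\xi$ and $\xi^v+\tilde v$ increase $N$. On $\{N\le N_0,\ |W|\ge1/2\}$, the field $\xi$ increases $|W|$.

By \eqref{eq:field}, we can therefore shrink the pair to its intersection with $\{N\le N_0\}$, and then decrease $C$ to $0$. On what remains $|\xi^h|=O(\ell)$, so we can also lower $R$ to a large multiple of $\ell^2$. Tailoring changes $W$ on this domain by $O(e^{-\sqrt\ell})$ in $C^1$, while $|\xi|=O(\ell)$. All the inequalities thus persist along the linear path to the tailored function. The result is the model above.
\end{proof}

\subsection{Sectorial Gluing}

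Let $\gamma$ be the arc $\Delta\cap\{|w-1|=5\epsilon/2\}$, and let $\delta$ be the segment $[1+\epsilon,1+2\epsilon]$. The arc $\gamma$ cuts off from $\Delta^\circ$ an annulus $\Sigma$ containing the hole. Cutting $\Sigma$ along $\delta$ gives a disk $\Sigma'$ with three distinguished boundary arcs (Figure \ref{fig:base}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\begin{scope}
\clip (0,0) circle (2.5);
\fill[gray!20] (1.6,0) circle (1.1);
\draw[thick] (1.6,0) circle (1.1);
\end{scope}
\draw (0,0) circle (2.5);
\draw[fill=white] (1.6,0) circle (0.35);
\draw[thick] (1.95,0)--(2.5,0);
\draw[dashed] (-0.7,0) circle (0.8);
\node at (-0.7,0) {\small $\beta=0$};
\node at (0.85,1.15) {$\gamma$};
\node at (2.22,0.25) {$\delta$};
\node at (1.4,-0.7) {$\Sigma$};
\node at (-0.5,1.6) {$S$};
\end{tikzpicture}
\caption{The base $\Delta^\circ$, not to scale. The fibration is a product over the shaded region.}
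\label{fig:base}
\end{figure}

\begin{proposition}\label{prop:gluing}
Up to deformation, $Y$ is the sectorial gluing of $S=(M,f)$ and $H\times\Sigma$. The subsector $S'=S\cup(H\times\Sigma')$ is the sector of $M$ stopped at two nearby pages.
\end{proposition}

\begin{proof}
Start with the disk $|w|\le3/4$ and the form $-d^c\theta(|w|^2-\frac14)$. Build $\Delta^\circ$ from it by adding three Weinstein handles: a $0$-handle, a $1$-handle with both feet on the $0$-handle and cocore $\delta$, and a $1$-handle joining the two components with cocore $\gamma$. Slowing down gives an adapted form $\beta$ whose Liouville field is tangent to $\gamma$ and $\delta$.

Take $\tau=1$. Over $|w-1|\le3\epsilon$, the domain $M_{\Delta^\circ}$ is the product of $H_1$ with the base, and its form is $\lambda|_{H_1}+C\beta$. So $H\times\gamma$ and $H\times\delta$ are sectorial hypersurfaces in the completion, which is $Y$ by Lemma \ref{lem:stein}.

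Cut along $\gamma$ and replace $\Sigma$ by a half-disk. The base becomes $\Delta$, with an adapted form, and the fiber over the tip of the half-disk is a page. By (W1) and Lemma \ref{lem:thurston}, the piece $S$ is $(M,f)$. Cutting along $\delta$ instead, and capping both of its sides with half-disks, identifies $S'$ in the same way.
\end{proof}

The short arc of $\partial\Delta$ between the two pages of $S'$ becomes the boundary of the hole in $Y$. Label the pages $0$ and $1$, so that the Reeb flow along this arc runs from $0$ to $1$. Write
\[
\sigma:\cW(S)\to\cW(S'),\qquad \iota:\cW(S')\to\cW(Y)
\]
for the pushforwards. Exchange the pages by moving page $0$ along the long arc of $\partial\Delta$ and page $1$ along the short arc. This deformation gives an autoequivalence $\Theta$ of $\cW(S')$. It carries $S$ to a subsector whose Lagrangians end over the short arc, and hence at the deleted fiber.

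\begin{definition}[cf.\ \cite{GJ}]\label{def:functors}
Put $\alpha_\infty=\iota\sigma$, $\alpha_0=\iota\Theta\sigma$ and $\alpha_0'=\iota\Theta^{-1}\sigma$. The functor $j$ takes the product with a ray in $\Sigma$ parallel to $\delta$, and pushes forward to $Y$.
\end{definition}

\subsection{Mirror Symmetry}

We now use \eqref{eq:square} to identify $\cup$ with $i_*$.

\begin{theorem}\label{thm:mirror}
There are equivalences
\[
\cW(S')\simeq\cT,\qquad \Phi:\cW(Y)\simeq\cP\simeq\Coh(Z),\qquad \cW^{\gr}(Y)\simeq\cP^{\gr}\simeq\Coh_{\Gm}(Z).
\]
They take $\sigma$ and $\alpha_\infty$ to $\pi^*$, take $j$ to $J$, and take $\iota$ to the functor that forgets weights.
\end{theorem}

\begin{proof}
We recall the categories of the two surfaces. The disk $\Sigma'$ is the $A_2$ sector. Arcs $l_\gamma,l_0,l_1$ parallel to its three boundary arcs form an exact triangle, and $\cW(\Sigma')$ is generated freely by the chord $z$ from $l_0$ to $l_1$.

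In $\Sigma$, both $l_0$ and $l_1$ become the ray, and its endomorphism algebra is $\CC[z]$. The chord $z$ goes once around the hole. It has degree $2$, because $\Omega$ extends across $H$. We grade the ray so that $l_\gamma$ is the fiber of $z:l_0\to l_1[2]$.

By (W2) and (W3), the two gluings along $\gamma$ in Proposition \ref{prop:gluing} give exactly the pushouts defining $\cT$ and $\cP$, with $a=\alpha_\infty$ and $b=j$. Theorem \ref{thm:universal} then gives $\Phi$.

For the graded statement, choose a lift of $\arg f$ on $S'$. The resulting lifts on $l_0$ and $l_1$ differ by one turn, which fixes the sign of $\tw1$. The translates of $\cT\to\cW^{\gr}(Y)$ then define a functor $\cP^{\gr}\to\cW^{\gr}(Y)$. It is fully faithful, since summing over weights recovers $\cP\simeq\cW(Y)$. Its image split-generates: an object is split-generated when its unit is hit by the bar complex of the generators, and that map preserves weights.
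\end{proof}

\section{The Restriction Functor}

The collar of the hole gives a Liouville subdomain $U\subset Y$, which lies in $H\times\Sigma$ and completes to $H\times\CC^*$. By (W2), $\cW(U)=\cW(H)[z^{\pm1}]$. Since $z$ is invertible and changes the weight by one, $\cW^{\gr}(U)=\cW(H)$.

\begin{definition}\label{def:rho}
The functor $\rho:\cW(Y)\to\cW(H)[z^{\pm1}]$ is Viterbo restriction to $U$. Its graded lift is the same functor $\cW^{\gr}(Y)\to\cW^{\gr}(U)=\cW(H)$.
\end{definition}

\begin{theorem}\label{thm:rho}
Under the equivalences of Theorem \ref{thm:mirror} and Corollary \ref{cor:knorrer}, the functor $\rho$ is mirror to $q$, and its graded lift is mirror to the graded lift of $q$.
\end{theorem}

\begin{proof}
Viterbo restriction is defined in \cite[\S11.1]{GPS2} using $Y\times\CC_{\mathrm{Re}\ge0}$ with a stop at $U\times\{+\infty\}$. One pushes forward from the collar of the boundary, and then inverts the pushforward from the collar of the stop. As only pushforwards are involved, the construction preserves weights and is natural for inclusions of sectors.

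The sector $S$ misses $U$, so $\rho\alpha_\infty$ factors through $\cW(S\times\CC_{\mathrm{Re}\ge0})=0$. Next apply naturality to the inclusions of $H\times\Sigma$ into $Y$ and into its own convex completion, which is $H\times\CC^*$. On $\cW(H\times\Sigma)$, it shows that $\rho$ is the pushforward to $\cW(H\times\CC^*)$. This is the localization $\cW(H)[z]\to\cW(H)[z^{\pm1}]$.

Thus $\rho$ kills $a$ and inverts $z$ on $b$. By the universal property, it is the quotient functor described in the proof of Corollary \ref{cor:knorrer}. The same holds for $\cP^{\gr}$.
\end{proof}

\begin{remark}\label{rem:mod2}
The usual $2$-periodic structure on $\Sing(Z)$ is given by the Eisenbud operator $z$. So $\rho$ and $q$ take values in equivalent $\CC[z^{\pm1}]$-linear categories, and they extend uniquely to the mod $2$ reductions of their sources. This is item (3) in the form stated in \cite{GJ}. For item (4) in that form, record the $\Omega/f$-degree in place of the weight, and reduce the $\Omega$-degree mod $2$.
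\end{remark}

\section{The Functor $\alpha_0$ and the Exact Triangle}

\subsection{Mirror Symmetry}

\begin{theorem}\label{thm:alpha0}
Under $\Phi$, the functor $\alpha_0$ is mirror to $i_{X*}$, and $\alpha_0'$ is mirror to $i_{X*}(-\otimes\cK_X)$.
\end{theorem}

\begin{proof}
Removing page $k$ from the stop caps off one side of $\Sigma'$, turning it into a strip. The resulting sector is a trivial enlargement of $S$. We obtain a functor $\cW(S')\to\cW(S)$ that kills $b_k$ and is a left inverse of $\sigma$. This is the functor $Q_k$ of Corollary \ref{cor:adjoints}, so
\[
Q_0\dashv\sigma\dashv Q_1.
\]
Throughout the deformation defining $\Theta$, we may remove the page that travels along the long arc. That page starts in position $0$ and ends in position $1$. The other page stays in the product region, where its motion does not change the identification with $\cW(S)$. By (W1), $Q_1\Theta\simeq Q_0$.

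Hence $\Theta\sigma$ is right adjoint to $Q_0\Theta^{-1}\simeq Q_1$, and $\Theta^{-1}\sigma$ is left adjoint to $Q_1\Theta\simeq Q_0$. By Corollary \ref{cor:adjoints}, $\Theta\sigma\simeq I$ and $\Theta^{-1}\sigma\simeq I(-\otimes L^{-1})$. Now apply $\iota$.
\end{proof}

\begin{corollary}\label{cor:triangle}
There are exact triangles of functors $\cW(M,f)\to\cW(Y)$,
\[
\alpha_0'\to\alpha_\infty\to j\cap\xrightarrow{+1},\qquad\qquad \alpha_\infty\to\alpha_0\to j\cap^R[2]\xrightarrow{+1},
\]
where $\cap^R$ is the right adjoint of $\cup$.
\end{corollary}

\begin{proof}
These are the mirrors of \eqref{eq:s} and \eqref{eq:y}, since $i^!=(i^*\otimes L)[-1]$.
\end{proof}

The first triangle is that of \cite{GJ}, and the second has the form predicted in \cite{Au}. This completes the proof of the main theorem.

\subsection{An Example}\label{sec:example}

Take $f=1+x$. Then $Y$ is the pair of pants with punctures $0,-1,\infty$, and $Z=\operatorname{Spec}\CC[s,y]/(sy)$. Let $s,z,y$ denote the chords around the three punctures, in that order. For $\Omega=dx/x$ their degrees are $0,2,0$. Applied to the generators, the functors give three arcs:
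\begin{center}
\begin{tabular}{c|c|c|c}
functor & arc & endomorphisms & mirror\\ \hline
$\alpha_\infty$ & $0$ to $\infty$ & $\CC[s,y]/(sy)$ & $\cO_Z$\\
$\alpha_0$ & $0$ to $-1$ & $\CC[s,z]/(sz)$ & $\cO_Z/(y)$\\
$j$ & $-1$ to $\infty$ & $\CC[y,z]/(yz)$ & $\cO_Z/(s)$
\end{tabular}
\end{center}
For $\Omega/f$, the degrees of $y$ and $z$ are interchanged. The first arc then has endomorphisms of degree $2$, while $\cO_Z$ has none. The second has none, while $\operatorname{Ext}^2_Z(\cO_X,\cO_X)\neq0$. So no $\ZZ$-graded equivalence satisfies item (1) or item (2) for that grading, even up to shift, as asserted in Remark \ref{rem:conventions}(a).

\end{document}
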